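\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tikz,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}

\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\WReach}{WReach}
\DeclareMathOperator{\td}{td}
\newcommand{\E}{\mathbf{E}}

\title{Weak Coloring Numbers of Planar Graphs Are Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak coloring numbers are a standard measure of sparsity. The largest weak $r$-coloring number of a planar graph was known to lie between $\Omega(r^2\log r)$ and $O(r^3)$, and the lower bound was conjectured to be tight.

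We show that the answer is $\Theta(r^3)$. The lower bound does not use the vertex ordering. It holds for every assignment of pivot sets to vertices in which each path of length at most $r$ contains a common pivot of its two ends. One step of the proof resembles the pair-charging argument that Chen et al.~\cite{CCDGHY26} used to pack compact subgraphs, run in the opposite direction.

We also show that the maximum over $n$-vertex planar graphs is $\Theta(r\cdot\min\{r^2,\log n\})$ when $n\ge r^5$. For $K_{s,t}$-minor-free graphs with $t\ge s\ge3$ we prove a lower bound of $\Omega(r^s)$, which determines the exponent.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

We study how many vertices are needed to control all short paths that start at a vertex of a planar graph. Let $G=(V,E)$ be a graph and $r$ a positive integer. Each vertex $v$ receives a set $J_v\subseteq V$ of \emph{pivots}, and every path of length at most $r$ must contain a common pivot of its two ends. The aim is to keep all sets $J_v$ small. The sets can be chosen in two ways.

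\paragraph{From an ordering} Fix a linear order on $V$, and let $J_v$ contain the smallest vertex of every path of length at most $r$ that starts at $v$. These are the vertices \emph{weakly $r$-reachable} from $v$. The least value of $\max_v|J_v|$ over all orders is the \emph{weak $r$-coloring number} $\wcol_r(G)$ of Kierstead and Yang~\cite{KY03}.

\paragraph{Freely} One may also choose the sets in any way that meets the requirement on paths. We write $\piv_r(G)$ for the least value of $\max_v|J_v|$ in this case. Since $\piv_r(G)\le\wcol_r(G)$, a lower bound on $\piv_r$ is the stronger statement.

\subsection{Motivation}

A graph class has bounded expansion exactly when each of its weak coloring numbers is bounded~\cite{Zhu09}. Their values enter the guarantees for approximating distance-$r$ domination~\cite{Dvo13}, for neighborhood covers~\cite{GKS17}, and for weighted separators~\cite{Dvo22}. Their growth in $r$ has therefore been studied closely; see the survey~\cite{Sie25}.

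The basic case of planar graphs has remained open. Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS17} proved the upper bound $O(r^3)$. Joret and Micek~\cite{JM22} raised the lower bound from $\Omega(r^2)$ to $\Omega(r^2\log r)$ and conjectured that this is the right order. Hodor, La, Micek and Rambaud~\cite{HLMR25} then proved $O(r^2\log r)$ for planar graphs of bounded treewidth. To our knowledge, neither bound for general planar graphs has been improved since.

\subsection{Related Work}

Grohe et al.~\cite{GKRSS18} showed that the maximum of $\wcol_r$ over graphs of treewidth $t$ is $\binom{r+t}{t}$. Their lower bound repeatedly attaches copies of a graph to a dominating vertex, and we use this stacking idea. The graphs of Joret and Micek~\cite{JM22} are planar and have treewidth three. Nederlof, Pilipczuk and W\k{e}grzycki~\cite{NPW23} analyzed the particular orders that come from circle packings.

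For $K_{s,t}$-minor-free graphs, van den Heuvel and Wood~\cite{HW18} proved the bound $O(r^3)$ when $s=3$ and conjectured $O(r^s)$ in general. Hodor et al.~\cite{HLMR25} determined the growth for every excluded minor up to a factor $O(r\log r)$; see also their sequel~\cite{HLMR26}. The related strong coloring numbers are linear in $r$ on planar graphs~\cite{HOQRS17}. Recent work on them includes~\cite{BCEJM25,MU26}.

Our counting argument resembles that of Chen, Chou, Dharangutte, Gao, Huang and Yu~\cite{CCDGHY26}. They bound the overlap in a fractional packing of bounded-radius subgraphs by charging each intersecting pair to one of its two members, through a small set of vertices attached to that member. Section~\ref{sec:framework} explains what we take from it.

Three other ingredients are not ours. The upper part of our gadget is the X-tree network~\cite{DP78}. The proof of Lemma~\ref{lem:detour} follows the cycle-space method of Tim\'ar~\cite{Tim13}. Pivot sets resemble the labels of separator-based distance labelings~\cite{GPPR04}, although here every short path must be hit, and not only a shortest one.

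\subsection{New Results}

We settle the planar problem and disprove the conjecture of Joret and Micek. Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[ht]
\caption{The maximum of $\wcol_r$ on several graph classes. The genus and the parameters $s,t$ are fixed. The last column is new.}\label{tab:results}
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|l}
\toprule
\textbf{Graph Type} & \textbf{Earlier Lower Bound} & \textbf{Upper Bound} & \textbf{Result}\\
\midrule
Planar & $\Omega(r^2\log r)$ \cite{JM22} & $O(r^3)$ \cite{HOQRS17} & $\Theta(r^3)$ (Theorem~\ref{thm:planar})\\
Bounded genus & $\Omega(r^2\log r)$ \cite{JM22} & $O(r^3)$ \cite{HOQRS17} & $\Theta(r^3)$ (Theorem~\ref{thm:planar})\\
No $K_{3,t}$ minor, $t\ge3$ & $\Omega(r^2\log r)$ \cite{JM22} & $O(r^3)$ \cite{HW18} & $\Theta(r^3)$ (Theorem~\ref{thm:planar})\\
No $K_{s,t}$ minor, $t\ge s\ge4$ & $\Omega(r^{s-1}\log r)$ \cite{JM22,HLMR25} & $O(r^s\log r)$ \cite{HLMR25} & $\Omega(r^s)$ (Theorem~\ref{thm:kst})\\
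\bottomrule
\end{tabular}
\end{table}

\paragraph{Cubic lower bound} For every $r\ge144$ we construct a planar graph $G$ with
\[
\wcol_r(G)\ \ge\ \piv_r(G)\ \ge\ 36\lfloor r/72\rfloor^3
\]
(Theorem~\ref{thm:planar}). Hence the upper bound of~\cite{HOQRS17} is tight up to a constant factor, even among pivot sets that do not come from an order.

\paragraph{Dependence on the number of vertices} For $n\ge r^5$, the maximum over planar graphs with at most $n$ vertices is $\Theta(r\cdot\min\{r^2,\log n\})$ (Theorem~\ref{thm:size}). In particular, cubic growth first appears at $n=2^{\Theta(r^2)}$.

\paragraph{Excluded bipartite minors} For $t\ge s\ge3$, there are $K_{s,t}$-minor-free graphs with $\wcol_r=\Omega(r^s)$ (Theorem~\ref{thm:kst}). So the exponent in the conjecture of van den Heuvel and Wood cannot be lowered. For $s\ge4$ a factor $\log r$ still separates the two bounds.

\section{Preliminary}\label{sec:prelim}

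\subsection{Problem Statement}

Graphs are finite and simple. The length of a path is its number of edges, and logarithms are to base two.

Let $\sigma$ be a linear order on $V(G)$. A vertex $z$ is \emph{weakly $r$-reachable} from $v$ if $z$ is the smallest vertex of some $v$--$z$ path of length at most $r$. Let $\WReach_r[G,\sigma,v]$ be the set of these vertices; it contains $v$. Then
\[
\wcol_r(G)=\min_\sigma\ \max_{v\in V(G)}\ |\WReach_r[G,\sigma,v]|.
\]

\begin{definition}
An \emph{$r$-pivot system} of $G$ is a family $(J_v)_{v\in V(G)}$ of vertex sets such that every path of length at most $r$, with ends $v$ and $v'$, contains a vertex of $J_v\cap J_{v'}$. The minimum of $\max_v|J_v|$ over all $r$-pivot systems is denoted by $\piv_r(G)$.
\end{definition}

The smallest vertex of a path of length at most $r$ is weakly $r$-reachable from both ends. So the sets $\WReach_r[G,\sigma,v]$ form an $r$-pivot system, and $\piv_r(G)\le\wcol_r(G)$.

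\paragraph{Known upper bounds.} Our lower bounds are self-contained. We use the following results only to show that they are tight or nearly so.

\begin{theorem}\label{thm:known}
Let $r\ge2$.
\begin{enumerate}
\item[(a)] \cite{HOQRS17} Every graph $G$ of genus $g$ has $\wcol_r(G)\le\bigl(2g+\binom{r+2}{2}\bigr)(2r+1)$.
\item[(b)] \cite{HW18} Every $K_{3,t}$-minor-free graph $G$ has $\wcol_r(G)=O(t\,r^3)$.
\item[(c)] \cite{HLMR25} For every graph $X$ with an edge there is a constant $c_X$ such that every $X$-minor-free graph $G$ has $\wcol_r(G)\le c_X\,r^{\td(X)-1}\log r$. Here $\td$ denotes treedepth.
\end{enumerate}
\end{theorem}

\subsection{Charging Framework}\label{sec:framework}

Following~\cite{CCDGHY26}, we call a connected vertex set of small radius a \emph{district}. A \emph{fractional packing} gives each district $S$ in a family $\mathcal S$ a weight $x_S\ge0$ such that $\sum_{S\ni z}x_S\le1$ for every vertex $z$.

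The scheme of~\cite{CCDGHY26} attaches a vertex set $J_A$ to each district $A$. A pair $(A,B)$ is charged to $A$ through a vertex of $J_A$ that lies in $B$. The packing constraint then limits the charge that $A$ can receive.

\begin{lemma}[Charging inequality, as in \cite{CCDGHY26}]\label{lem:charging}
For every fractional packing $x$ and every vertex set $J$,
\[
\sum_{S\in\mathcal S:\ S\cap J\neq\emptyset}x_S\ \le\ |J|.
\]
\end{lemma}
\begin{proof}
The left side is at most $\sum_{z\in J}\sum_{S\ni z}x_S\le|J|$.
\end{proof}

Chen et al.\ construct small sets $J_A$ by random contractions and conclude that few pairs of districts intersect. We do not need the contractions, because for us the sets are given. We supply many pairs of districts whose centers are joined by short paths. By Lemma~\ref{lem:charging}, small pivot sets can deal with only a few of these pairs by hitting one of the two districts. Every other pair needs many pivots, and we charge those to one of its two members.

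\section{Technical Overview}

\subsection{Three Factors of $r$ (Section~\ref{sec:planar})}

Take a grid with $2m+1$ rows and $2^N$ columns, and call the vertices of its bottom row \emph{terminals}. Separating two terminals costs $2m+1$ vertices, unless the separator meets one of their own columns. A terminal must be separated from other terminals at each of $N$ dyadic scales. Without a limit on path length, a typical terminal would thus need $\Omega(mN)$ pivots.

All terminals lie on one face, so we can hang the grid below an apex vertex joined to all of them. We then hang a new grid below each terminal, and continue for $L$ levels. Passing a level takes one edge. This suggests $\Omega(mNL)$ pivots, which is cubic when $m$, $N$ and $L$ are all $\Theta(r)$.

The difficulty is that the grid is exponentially long, while pivots only have to hit paths of length $r$. Shortcuts through the apex do not help, since a single pivot destroys all of them. A binary tree placed on the top row fails for the same reason.

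We repair this by joining consecutive vertices on each level of the tree. The graph stays planar, its degrees stay bounded, and all its inner faces have length at most four. In such a graph, deleting $k$ vertices either disconnects two vertices or increases their distance by only $O(k)$. Hitting the \emph{short} paths between two terminals is then as costly as separating them.

\subsection{Excluded Bipartite Minors (Section~\ref{sec:beyond})}

The stacking step can be applied once more, with every vertex acting as a terminal. This multiplies the lower bound by $\Theta(r)$ and raises the excluded minor from $K_{s,s}$ to $K_{s+1,s+1}$. We iterate it, starting from our planar graphs.

\section{Cubic Lower Bound on Planar Graphs}\label{sec:planar}

\subsection{The Construction and the Key Lemma}

Let $m,N,L$ be positive integers.

\paragraph{The gadget.} The graph $H(m,N)$ has rows $0,1,\dots,N+2m$. Row $i$ is a path on $2^{\min\{i,N\}}$ vertices, numbered from $0$. Its edges are \emph{row edges}. The remaining edges join parents to children:
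\begin{itemize}
\item for $i<N$, vertex $x$ of row $i$ is the parent of vertices $2x$ and $2x+1$ of row $i+1$;
\item for $N\le i<N+2m$, vertex $x$ of row $i$ is the parent of vertex $x$ of row $i+1$.
\end{itemize}
The parent edges form a spanning tree of depth $N+2m$. The last $2m+1$ rows form a grid, and we call them \emph{grid rows}. The vertices of the last row are the \emph{terminals}. The \emph{column} of a terminal consists of the terminal and its ancestors in the grid rows. See Figure~\ref{fig:gadget}.

A vertex $a$ in row $N-j$, with $0\le j\le N$, has \emph{height} $j$. Let $H_a$ be the subgraph induced by $a$ and its descendants. For $j\ge1$ it is a copy of $H(m,j)$. We label each terminal by its number, written as a string in $\{0,1\}^N$. The first $N-j$ bits determine its ancestor of height $j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.55cm,dot/.style={circle,fill,inner sep=1.3pt}]
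\draw (2,-1)--(4,0)--(6,-1)--cycle;
\foreach \x in {2,6} \draw (\x-1,-2)--(\x,-1)--(\x+1,-2);
\foreach \x in {1,3,5,7} \draw (\x-0.5,-3)--(\x,-2)--(\x+0.5,-3);
\draw (1,-2)--(7,-2);
\foreach \y in {-3,-4,-5} \draw (0.5,\y)--(7.5,\y);
\foreach \x in {0.5,1.5,...,7.5} {
  \draw (\x,-3)--(\x,-5);
  \draw[dashed,gray] (\x,-5)--(4,-7);
  \node[dot] at (\x,-5) {};
}
\node[dot] at (4,-7) {};
\end{tikzpicture}
\caption{The gadget $H(1,3)$, with an apex joined to its terminals by dashed edges.}\label{fig:gadget}
\end{figure}

\paragraph{The stack.} The graph $G(m,N,L)$ starts with one copy of $H(m,N)$, at \emph{level} $1$. For $i=1,\dots,L-1$ and each terminal $u$ of each copy at level $i$, we add a new copy at level $i+1$ and join $u$ to all its terminals. The terminals at level $L$ are the \emph{tips}.

The gadget with an apex joined to its terminals is planar, as in Figure~\ref{fig:gadget}. The stack arises by gluing such graphs together at single vertices, so it is planar too. It has at most $2\cdot2^{N(L-1)}$ copies, each with fewer than $(2m+2)2^N$ vertices. Hence
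\begin{equation}\label{eq:size}
|V(G(m,N,L))|\ \le\ (4m+4)\,2^{NL}.
\end{equation}

The rest of this section is devoted to the following lemma and its consequences.

\begin{lemma}\label{lem:key}
Let $r\ge 24m+2N+2L$, and let $(J_v)$ be an $r$-pivot system of $G(m,N,L)$. Then a uniformly random tip $v$ satisfies
\[
\E\,|J_v|\ \ge\ \min\Bigl\{\frac{mNL}{4},\ 2^{N/2-3}\Bigr\}.
\]
\end{lemma}

\begin{theorem}\label{thm:planar}
For every $r\ge144$ there is a planar graph $G$ with $\wcol_r(G)\ge\piv_r(G)\ge36\lfloor r/72\rfloor^3$. Consequently, the maximum of $\wcol_r$ is $\Theta(r^3)$ on planar graphs, on graphs of any fixed genus, and on $K_{3,t}$-minor-free graphs for any fixed $t\ge3$.
\end{theorem}

\begin{theorem}\label{thm:size}
For $r\ge144$ and $n\ge r^5$, the maxima of $\wcol_r$ and of $\piv_r$ over planar graphs with at most $n$ vertices are both $\Theta(r\cdot\min\{r^2,\log n\})$. The implied constants are absolute.
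\end{theorem}

Both theorems are proved in Section~\ref{sec:proofs}.

\subsection{Short Detours in the Gadget}

In this subsection $H=H(m,j)$ for some $j\ge1$. Sums of edge sets are taken modulo two, and an edge set is \emph{even} if all its degrees are even.

\paragraph{Cells.} Let $xy$ be a row edge. The parents of $x$ and $y$ are either equal or joined by a row edge. So $x$, $y$ and their parents span a cycle of length three or four, which we call the \emph{cell} of $xy$.

\begin{lemma}\label{lem:cells}
Every vertex of $H$ lies on at most five cells. Every even edge set of $H$ is a sum of cells.
\end{lemma}
\begin{proof}
A vertex $z$ lies on the cell of $xy$ only if $xy$ is incident with $z$ or with a child of $z$. There are at most two row edges of the first kind. There are at most three of the second kind, since $z$ has at most two children and they are consecutive.

Given an even edge set, pick one of its row edges in the row of largest index, and add the cell of that edge. This removes the edge, keeps the set even, and otherwise changes only parent edges and at most one row edge of the previous row. Repeating the step, we reach an even set with no row edges. Such a set lies in a tree, so it is empty.
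\end{proof}

\begin{lemma}\label{lem:detour}
Let $Z\subseteq V(H)$. Any two vertices in the same component of $H-Z$ are joined in $H-Z$ by a path of length at most $2(j+2m)+10|Z|$.
\end{lemma}
\begin{proof}
Let $x\ne y$ be the two vertices, and let $Q$ be an $x$--$y$ path in $H-Z$. Let $P$ be the $x$--$y$ path in the spanning tree of parent edges. It has length at most $2(j+2m)$.

The set $E(P)+E(Q)$ is even, so it is the sum of a set of cells. Split these cells into the set $\mathcal C_1$ of those that meet $Z$ and the set $\mathcal C_0$ of those that do not. Then we can define
\[
F\ :=\ E(P)+\sum_{C\in\mathcal C_1}E(C)\ =\ E(Q)+\sum_{C\in\mathcal C_0}E(C).
\]
The second expression shows that no edge of $F$ has an end in $Z$. By the first expression, each edge of $F$ lies on $P$ or on a cell of $\mathcal C_1$.

A cell that meets $Z$ has at most two edges with no end in $Z$, and $|\mathcal C_1|\le5|Z|$ by Lemma~\ref{lem:cells}. Thus $|F|\le2(j+2m)+10|Z|$. The vertices of odd degree in $F$ are exactly $x$ and $y$. So $F$ contains an $x$--$y$ path, and this path avoids $Z$.
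\end{proof}

\begin{lemma}\label{lem:link}
Let $u,u'$ be terminals of $H$. Let $Z$ be a set of at most $2m$ vertices that avoids the columns of $u$ and $u'$. Then $H-Z$ contains a $u$--$u'$ path of length at most $2j+24m$.
\end{lemma}
\begin{proof}
One of the $2m+1$ grid rows avoids $Z$. This row and the two columns connect $u$ to $u'$ in $H-Z$. Lemma~\ref{lem:detour} gives a path of length at most $2(j+2m)+20m$.
\end{proof}

\subsection{Charging Pairs of Districts}

We now prove Lemma~\ref{lem:key}. Fix an $r$-pivot system $(J_v)$ of $G(m,N,L)$, and put $W=\E|J_v|$ for a uniformly random tip $v$. We may assume that
\begin{equation}\label{eq:small}
W<2^{N/2-3},
\end{equation}
and we must show that $W\ge mNL/4$.

\paragraph{Districts and zones.} Every tip $v$ determines a path $u_1(v),u_2(v),\dots,u_L(v)=v$. Here $u_i(v)$ is a terminal at level $i$, and for $i<L$ the copy containing $u_{i+1}(v)$ is the one attached to $u_i(v)$. Concatenating the labels of these terminals identifies the tips with the strings in $\{0,1\}^{NL}$.

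For $1\le i\le L$, the \emph{district} of $v$ at level $i$ is
\[
D_i(v)\ =\ \bigl(\text{column of }u_i(v)\bigr)\ \cup\ \{u_{i+1}(v),\dots,u_L(v)\}.
\]
It is connected, with center $u_i(v)$. Columns of different terminals are disjoint, and so are the parts of the stack attached to different terminals of one level. Therefore
\begin{equation}\label{eq:disjoint}
D_i(v)\cap D_i(v')=\emptyset\qquad\text{whenever }u_i(v)\ne u_i(v').
\end{equation}

For $1\le j\le N$, let $a$ and $b$ be the ancestors of $u_i(v)$ of heights $j$ and $j-1$ in its copy of the gadget. The \emph{zone} of $v$ at level $i$ and height $j$ is
\[
R_{i,j}(v)\ =\ V(H_a)\setminus V(H_b).
\]
For a fixed tip $v$, the $NL$ zones are pairwise disjoint. Indeed, different levels use different copies, and within one copy the subgraphs $H_a$ are nested. We will show that, on average, many zones contain $\Omega(m)$ pivots of $v$.

\paragraph{A random pair.} Fix a level $i$ and a height $j$ with $N/2<j\le N$.

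\begin{mdframed}
Choose a uniformly random tip $v$. Obtain $v'$ by keeping the first $iN-j$ bits of $v$, flipping the next bit, and choosing all later bits uniformly at random.
\end{mdframed}

The pair $(v,v')$ is uniform among ordered pairs of tips whose labels first differ in position $iN-j+1$. So its distribution is symmetric, and each of $v,v'$ is a uniformly random tip.

The terminals $u_i(v)$ and $u_i(v')$ lie in the same copy and have the same ancestor $a$ of height $j$. Their ancestors $b$ and $b'$ of height $j-1$ are the two children of $a$. We call the pair \emph{direct} if $J_v$ meets $D_i(v')$ or $J_{v'}$ meets $D_i(v)$.

\begin{lemma}\label{lem:direct}
The pair $(v,v')$ is direct with probability less than $1/2$.
\end{lemma}
\begin{proof}
Condition on $v$. Then $u_i(v')$ is uniform among the $2^{j-1}$ terminals that descend from $b'$. By~\eqref{eq:disjoint}, each vertex lies in $D_i(v')$ with probability at most $2^{-(j-1)}$. Hence
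\[
x_S\ =\ 2^{j-1}\,\Pr[\,D_i(v')=S\mid v\,]
\]
is a fractional packing. Lemma~\ref{lem:charging}, applied with $J=J_v$, gives
\[
\Pr[\,J_v\cap D_i(v')\ne\emptyset\mid v\,]\ \le\ |J_v|/2^{j-1}.
\]
Average over $v$, and use symmetry for the other event. The pair is direct with probability at most $4W/2^j$. This is less than $1/2$ by~\eqref{eq:small} and $j>N/2$.
\end{proof}

\begin{lemma}\label{lem:indirect}
If $(v,v')$ is not direct, then
\[
|J_v\cap R_{i,j}(v)|+|J_{v'}\cap R_{i,j}(v')|\ \ge\ 2m+1.
\]
\end{lemma}
\begin{proof}
Let $Z=J_v\cap J_{v'}\cap V(H_a)$. We first show that $|Z|\ge2m+1$.

Since the pair is not direct, $J_v\cap J_{v'}$ avoids both $D_i(v)$ and $D_i(v')$. In particular, $Z$ avoids the columns of $u_i(v)$ and $u_i(v')$. Suppose that $|Z|\le2m$. Lemma~\ref{lem:link} then gives a path $Q$ from $u_i(v)$ to $u_i(v')$ in $H_a-Z$, of length at most $2j+24m$.

Extend $Q$ at one end by $u_{i+1}(v),\dots,u_L(v)$, and at the other by $u_{i+1}(v'),\dots,u_L(v')$. The added vertices lie outside $H_a$, and they are distinct by~\eqref{eq:disjoint}. We obtain a $v$--$v'$ path of length at most $2j+24m+2(L-i)\le r$. The added vertices belong to the two districts, so the whole path avoids $J_v\cap J_{v'}$. This contradicts the definition of a pivot system.

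Now $H_b$ and $H_{b'}$ are disjoint, so every vertex of $Z$ lies outside at least one of them. If it lies outside $H_b$, charge it to $v$; it belongs to $J_v\cap R_{i,j}(v)$. Otherwise charge it to $v'$; it belongs to $J_{v'}\cap R_{i,j}(v')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Both $v$ and $v'$ are uniformly random tips. By Lemmas~\ref{lem:direct} and~\ref{lem:indirect},
\[
2\,\E\,|J_v\cap R_{i,j}(v)|\ \ge\ \frac{2m+1}{2},
\qquad\text{so}\qquad
\E\,|J_v\cap R_{i,j}(v)|\ \ge\ \frac m2 .
\]
This holds for each of the $L$ levels $i$ and each of the $\lceil N/2\rceil$ heights $j$ with $N/2<j\le N$. The zones of a tip are disjoint, so
\[
W\ \ge\ \sum_{i=1}^{L}\ \sum_{N/2<j\le N}\E\,|J_v\cap R_{i,j}(v)|\ \ge\ \frac{mNL}{4}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:planar} and~\ref{thm:size}}\label{sec:proofs}

In both proofs $m=\lfloor r/72\rfloor\ge2$ and $N,L\le12m$. Thus $24m+2N+2L\le r$, and Lemma~\ref{lem:key} applies. We also use the inequality
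\begin{equation}\label{eq:exp}
2^{6m-3}\ \ge\ 36m^3\qquad(m\ge2).
\end{equation}
It holds for $m=2$. Increasing $m$ by one multiplies the left side by $64$ and the right side by at most $27/8$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Take $G=G(m,12m,12m)$. Lemma~\ref{lem:key} and~\eqref{eq:exp} give
\[
\piv_r(G)\ \ge\ \min\{36m^3,\,2^{6m-3}\}\ =\ 36m^3.
\]
Planar graphs embed in every surface and have no $K_{3,t}$ minor for $t\ge3$. The matching upper bounds are Theorem~\ref{thm:known}(a) and~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The upper bound follows from Theorem~\ref{thm:known}(a) and the standard estimate $\wcol_r(G)\le3(2r+1)(\log n+1)$, proved in Appendix~\ref{app:upper}.

For the lower bound, let $\lambda=\lfloor\log(n/(4m+4))\rfloor$. Since $8m+8\le r\le n^{1/5}$, we have $2^\lambda\ge n^{4/5}\ge r^4$. Put
\[
N=\min\{\lambda,12m\},\qquad L=\min\{\lfloor\lambda/N\rfloor,12m\}.
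\]
Then $\min\{\lambda/2,144m^2\}\le NL\le\lambda$. By~\eqref{eq:size}, the graph $G=G(m,N,L)$ has at most $n$ vertices.

We check that $2^{N/2-3}\ge mNL/4$. If $N=12m$, this follows from~\eqref{eq:exp}. Otherwise $N=\lambda<12m$ and $L=1$, so $2^{N/2-3}\ge r^2/8\ge3m^2\ge mNL/4$. Lemma~\ref{lem:key} now gives
\[
\piv_r(G)\ \ge\ \frac{mNL}{4}\ \ge\ \frac m4\cdot\min\Bigl\{\frac25\log n,\ 144m^2\Bigr\}\ =\ \Omega\bigl(r\cdot\min\{r^2,\log n\}\bigr).\qedhere
\]
\end{proof}

\section{Lower Bound on $K_{s,t}$-Minor-Free Graphs}\label{sec:beyond}

\begin{theorem}\label{thm:kst}
Fix $t\ge s\ge3$. The maximum of $\wcol_r$ over $K_{s,t}$-minor-free graphs is $\Omega(r^s)$ and $O(r^s\log r)$.
\end{theorem}

The proof feeds Theorem~\ref{thm:planar} into the recursion of Grohe et al.~\cite{GKRSS18}. We include the argument in the form we need. Write $F^+$ for the graph $F$ with one new vertex joined to all its vertices.

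\begin{lemma}\label{lem:apex}
Let $r,w,L$ be positive integers, and let $F$ be a graph with $\wcol_r(F)\ge w$. There is a graph $F'$ with $\wcol_{r+L}(F')\ge Lw$, each block of which is isomorphic to a subgraph of $F^+$.
\end{lemma}
\begin{proof}
Start with one vertex $u_0$ at level $0$. For $i=1,\dots,L$ and each vertex $u$ at level $i-1$, add $Lw$ disjoint copies of $F$ at level $i$, and join $u$ to all their vertices. The resulting graph $F'$ consists of copies of $F^+$ glued at cut vertices, so its blocks are as claimed.

Suppose that some order $\sigma$ has $|\WReach_{r+L}[F',\sigma,v]|<Lw$ for all $v$. Then every vertex has fewer than $Lw$ smaller neighbors. So for each vertex $u$ at a level less than $L$, one of the copies attached to $u$ consists only of vertices larger than $u$.

For $i=1,\dots,L$, let $F_i$ be such a copy attached to $u_{i-1}$. Choose $u_i\in V(F_i)$ so that $W_i=\WReach_r[F_i,\sigma,u_i]$ has at least $w$ elements. Then $u_1<u_2<\dots<u_L$, and these vertices form a path.

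Each $z\in W_i$ satisfies $z\le u_i$. Prefixing its witnessing path by $u_L,\dots,u_{i+1}$ shows that $z$ is weakly $(r+L)$-reachable from $u_L$. The sets $W_i$ are disjoint, so $u_L$ weakly reaches at least $Lw$ vertices. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kst}]
The upper bound is Theorem~\ref{thm:known}(c), since $\td(K_{s,t})\le s+1$.

For the lower bound, fix $m\ge2$. We show by induction on $s\ge3$ that there is a $K_{s,s}$-minor-free graph $G_s$ with
\[
\wcol_{(69+s)m}(G_s)\ \ge\ 36m^s.
\]
Theorem~\ref{thm:planar} provides $G_3$. Given $G_s$, let $G_{s+1}$ be the graph from Lemma~\ref{lem:apex} with $F=G_s$ and $L=m$. It satisfies the required inequality.

Suppose that $G_{s+1}$ has a $K_{s+1,s+1}$ minor. This minor is $2$-connected, so it is a minor of one block, and hence of $G_s^+$. At most one branch set contains the added vertex. The other branch sets give a $K_{s,s}$ minor in $G_s$, which is impossible.

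Finally, $G_s$ has no $K_{s,t}$ minor for $t\ge s$. Taking $m=\lfloor r/(69+s)\rfloor$ completes the proof.
\end{proof}

\section{Conclusion and Open Problems}

The weak coloring numbers of planar graphs grow as $\Theta(r^3)$, and giving up the vertex ordering saves at most a constant factor. Planar graphs of any fixed treewidth have growth $O(r^2\log r)$~\cite{HLMR25}. So the growth on a minor-closed class is not determined by its subclasses of bounded treewidth. We have not tried to optimize the constants.

\paragraph{Excluded Cliques.} For $K_h$-minor-free graphs the known bounds are $\Omega(r^{h-2})$ and $O(r^{h-1})$~\cite{GKRSS18,HOQRS17}. Our construction does not improve the exponent here.

\begin{question}
Is there an $h\ge5$ for which $K_h$-minor-free graphs can have $\wcol_r=\Omega(r^{h-1})$?
\end{question}

\paragraph{Excluded Bicliques.} By Theorem~\ref{thm:kst}, the conjecture of van den Heuvel and Wood~\cite{HW18} would give the exact order for every $t\ge s\ge4$.

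\begin{question}
Can the factor $\log r$ be removed from the upper bound in Theorem~\ref{thm:kst}?
\end{question}

\paragraph{Centered Colorings.} For $p$-centered colorings of planar graphs, D\k{e}bski, Felsner, Micek and Schr\"oder~\cite{DFMS21} proved a lower bound of $\Omega(p^2\log p)$ and an upper bound of $O(p^3\log p)$. Our argument does not transfer directly, because one color can serve many pivots.

\begin{question}
Are there planar graphs whose $p$-centered colorings need $\Omega(p^3)$ colors?
\end{question}

\begin{thebibliography}{99}\small

\bibitem{BCEJM25} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, and P.~Micek. Shallow brambles. \emph{Discrete Math. Theor. Comput. Sci.}, 27(3), 2025.

\bibitem{CCDGHY26} H.-L.~Chen, P.-Y.~Chou, P.~Dharangutte, J.~Gao, S.-E.~Huang, and F.-Y.~Yu. Packing compact subgraphs with applications to districting. arXiv:2604.09522, 2026.

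\bibitem{DFMS21} M.~D\k{e}bski, S.~Felsner, P.~Micek, and F.~Schr\"oder. Improved bounds for centered colorings. \emph{Advances in Combinatorics}, 2021.

\bibitem{DP78} A.~M.~Despain and D.~A.~Patterson. X-tree: a tree structured multi-processor computer architecture. In \emph{Proc. ISCA}, 1978.

\bibitem{Dvo13} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.}, 34, 2013.

\bibitem{Dvo22} Z.~Dvo\v{r}\'ak. On weighted sublinear separators. arXiv:2007.11853, 2020.

\bibitem{GPPR04} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53, 2004.

\bibitem{GKRSS18} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos. Coloring and covering nowhere dense graphs. \emph{SIAM J. Discrete Math.}, 32, 2018.

\bibitem{GKS17} M.~Grohe, S.~Kreutzer, and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM}, 64, 2017.

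\bibitem{HOQRS17} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.}, 66, 2017.

\bibitem{HW18} J.~van den Heuvel and D.~R.~Wood. Improper colourings inspired by Hadwiger's conjecture. \emph{J. London Math. Soc.}, 98, 2018.

\bibitem{HLMR25} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Weak coloring numbers of minor-closed graph classes. In \emph{Proc. SODA}, 2025.

\bibitem{HLMR26} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Centered colorings and weak coloring numbers in minor-closed graph classes. arXiv:2603.13097, 2026.

\bibitem{JM22} G.~Joret and P.~Micek. Improved bounds for weak coloring numbers. \emph{Electron. J. Combin.}, 29(1), 2022.

\bibitem{KY03} H.~A.~Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order}, 20, 2003.

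\bibitem{LT79} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36, 1979.

\bibitem{MU26} P.~Micek and T.~Ueckerdt. Strong coloring numbers of grids. arXiv:2610.21506, 2026.

\bibitem{NPW23} J.~Nederlof, M.~Pilipczuk, and K.~W\k{e}grzycki. Bounding generalized coloring numbers of planar graphs using coin models. \emph{Electron. J. Combin.}, 30(3), 2023.

\bibitem{Sie25} S.~Siebertz. On the generalized coloring numbers. arXiv preprint, 2025.

\bibitem{Tho04} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J. ACM}, 51, 2004.

\bibitem{Tim13} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141, 2013.

\bibitem{Zhu09} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.}, 309, 2009.

\end{thebibliography}

\appendix
\section{The Upper Bound in Theorem~\ref{thm:size}}\label{app:upper}

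We use the following separator theorem~\cite{LT79,Tho04}. Every connected planar graph $C$ has at most three shortest paths whose removal leaves components with at most $|V(C)|/2$ vertices each.

\begin{lemma}
Every planar graph $G$ with at most $n$ vertices has $\wcol_r(G)\le3(2r+1)(\log n+1)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Order its vertices recursively. For the current connected subgraph $C$, first list the set $S_C$ of vertices on its separating paths, and then recurse on each component of $C-S_C$. A vertex $v$ belongs to at most $\log n+1$ of the subgraphs $C$ in this recursion.

Suppose that $z\in S_C$ is weakly $r$-reachable from $v$ along a path $P$. Every vertex outside $C$ with a neighbor in $C$ precedes $z$ in the order. Hence $P$ lies in $C$. So $v\in V(C)$, and $z$ is within distance $r$ of $v$ in $C$.

A shortest path of $C$ has at most $2r+1$ vertices within distance $r$ of $v$ in $C$, since any two of them are at distance at most $2r$. Each subgraph $C$ containing $v$ therefore contributes at most $3(2r+1)$ weakly reachable vertices.
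\end{proof}

\end{document}
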